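\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{exam}{Example}
\newtheorem{coro}{Corollary}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\OO{{\cal O}}
\def\mm{\mathfrak{m}}
\def\md{{\rm mod}}
\def\Jac{{\rm Jac}}
\begin{document}
\begin{center}
{\LARGE\bf Modality of Newton non-degenerate singularities}
\footnote{Math. classification: 32S25, 32S30, 14B07}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
V. I. Arnold asked for an expression of the modality of a generic singularity in terms of its Newton diagram. In this article we show that there is no such expression by means of volumes and numbers of lattice points. We construct diagrams in $21$ variables, depending polynomially on an integer $D$, whose generic modality is a polynomial in $D$ with rational coefficients plus $\frac{5\sqrt5}{24}D^6+O(D^5)$. We also show that in nine or more variables the modality of a non-degenerate function is not determined by its diagram. Both results come from a relation between the modality and the Hilbert function of an ideal generated by five ternary forms.
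\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $f:(\C^n,0)\rightarrow(\C,0)$ be a holomorphic germ with an isolated critical point. Its modality $\md(f)$, introduced by V. I. Arnold, is the number of parameters needed to describe the right equivalence classes near $f$. A. Gabrielov \cite{gab} proved that it is the dimension of the $\mu$-constant stratum in a miniversal unfolding of $f$. If $f$ is non-degenerate with respect to its Newton diagram $\Gamma$, then many of its invariants are given by volumes and numbers of lattice points of polytopes attached to $\Gamma$. This was proved by A. Kouchnirenko \cite{kou} for the Milnor number, by A. Varchenko \cite{va76} for the zeta function of the monodromy and by M. Saito \cite{sai} for the spectrum.

Problem 1975-1 in \cite{arn} asks for the discrete invariants of a generic singularity with a given diagram as functions of that diagram, and the number of moduli is one of the invariants in question. For $n=2$ Kouchnirenko \cite{kou} expressed the modality as a number of lattice points. For semi-quasi-homogeneous functions in any number of variables Varchenko \cite{va82} proved that it is the number of monomials of a basis of the Milnor algebra which lie on or above the diagram. For $n=3$ the equisingular deformations of non-degenerate singularities were studied by K. Altmann \cite{alt}. As far as I know, the following two questions have remained open in general. Is the modality of a generic function with diagram $\Gamma$ given by a formula of the above kind? Do all non-degenerate functions with diagram $\Gamma$ have the same modality? We will see that the answer to both is negative.

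We denote by $\md(\Gamma)$ the modality of a generic function with diagram $\Gamma$ (see \S \ref{newton}). Take integers $c,D\geq 2$ and put $d=(2c-1)D$. We use the $21$ variables
$$
w,\quad x_i,\ y_i,\ z_i,\ t_i,\qquad i=1,\ldots,5,
$$
and we let $\Gamma_{c,D}$ be the Newton diagram spanned by the $(d+1)$-th powers of all the variables and by the monomials
\begin{equation}
\label{list}
\begin{array}{c}
y_ix_1^D,\quad y_ix_2^D,\quad y_ix_3^D,\quad y_it_j,\quad y_iz_jw^{D-1},\quad y_iz_jx_k^{D-1},\\[1mm]
t_ix_j^{d-D},\quad t_i^cw^{(c-1)D},\quad z_i^d,\qquad 1\leq i,j,k\leq 5 .
\end{array}
\end{equation}
Our main result is the following.

\begin{theo}
\label{main}
There is a polynomial $R$ with rational coefficients such that
$$
\md(\Gamma_{D,D})=R(D)+\frac{5\sqrt5}{24}\,D^6+O(D^5),\qquad D\rightarrow\infty .
$$
\end{theo}

The irrational coefficient excludes formulas of the usual kind.

\begin{coro}
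\label{noformula}
Let $P_1(D),\ldots,P_s(D)$ be polytopes whose vertices have coordinates in $\Q(D)$. Let $E(D)$ be a rational expression, with rational coefficients, in $D$, in the volumes of the $P_i(D)$ and in their numbers of lattice points. Then $\md(\Gamma_{D,D})=E(D)$ holds for at most finitely many $D$.
\end{coro}

The vertices of $\Gamma_{D,D}$ belong to a fixed finite list of points whose coordinates are polynomials in $D$. The corollary therefore applies to any formula whose polytopes are obtained from the vertices of the diagram by rational operations. It still applies if the formula is allowed to distinguish finitely many cases, for instance according to the combinatorial type of the diagram. Arnold's problem does not prescribe the shape of the answer, and this is the sense in which we solve it in the negative. The second question needs no such interpretation.

\begin{theo}
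\label{jump}
\begin{enumerate}
\item
For every $n\geq 9$ and every $N$ there are two convenient non-degenerate functions in $n$ variables with the same Newton diagram whose modalities differ by more than $N$.
\item
Let $D\geq 2$. If $c$ is large enough, then the modality takes at least $\lfloor D/2\rfloor+1$ values on the non-degenerate functions with diagram $\Gamma_{c,D}$.
\end{enumerate}
\end{theo}

For instance, there are two non-degenerate functions of multiplicity $41$ in nine variables which have the same diagram and whose modalities differ by at least $340$ (Example \ref{forty}). We do not claim that the numbers $9$ and $21$ are the smallest possible.

Several ideas of the proofs are taken from earlier work. I. Luengo \cite{lue} introduced superisolated singularities, related their $\mu$-constant strata to equisingular families of projective hypersurfaces, and showed in this way that such a stratum can be singular. The replacement of a polynomial by a new variable $t$, at the cost of a second new variable $y$, is the device used by J. Stevens \cite{ste} to make functions non-degenerate after stabilization. Irrational growth coefficients in algebraic geometry are known from the work of S. D. Cutkosky and V. Srinivas \cite{cusr}. Ours comes from D. Anick's theorem \cite{ani} on generic forms in three variables. The new point is that the modality of a non-degenerate function can detect the length of the algebra defined by such forms (Proposition \ref{key}).

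The article is organized as follows. In \S \ref{newton} we fix the terminology on Newton diagrams and modality. In \S \ref{super} we estimate the modality of a superisolated singularity by the dimensions of two linear systems. \S \ref{forms} contains what we need from Anick's theorem. In \S \ref{diagrams} we prove Theorem \ref{main}, Corollary \ref{noformula} and the second part of Theorem \ref{jump}. The examples in nine variables are given in \S \ref{examples}.

\section{Newton diagrams and modality}
\label{newton}

This section collects definitions and standard facts, for which we refer to \cite{kou,agv}.

The Newton polyhedron $\Gamma_+$ of $f$ is the convex hull of the sets $b+\R^n_{\geq0}$, where $b$ runs through the exponents of the monomials of $f$. The Newton diagram $\Gamma$ is the union of its compact faces. It is convenient if it meets all the coordinate axes. For a face $\sigma$ of $\Gamma$ let $f_\sigma$ be the sum of the terms of $f$ with exponents in $\sigma$. The function $f$ is non-degenerate if no $f_\sigma$ has a critical point in $(\C^*)^n$. All non-degenerate functions with a given convenient diagram have the same finite Milnor number $\mu$.

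By finite determinacy we may work with jets of a fixed large order. Let $E(\Gamma)$ be the vector space of jets whose exponents lie in $\Gamma_+$. A property of a general element of an affine space is one which holds on a non-empty Zariski open subset.

Let $\mm$ be the maximal ideal of $\OO_{\C^n,0}$, and let $\Sigma_\mu$ be the locally closed algebraic set of jets in $\mm^2$ with Milnor number $\mu$. Gabrielov's theorem (\cite{gab}, see also \cite{agv}) can be written in the form
\begin{equation}
\label{gabrielov}
\md(f)=\mu-1-{\rm codim}_f\Sigma_\mu,\qquad \mu=\mu(f),
\end{equation}
where the codimension is taken at $f$ in the space of jets in $\mm^2$. Local dimension is upper semicontinuous. Hence the modality has a constant value on general elements of $E(\Gamma)$, and this is the number $\md(\Gamma)$. Adding squares of new variables changes neither the modality nor the property of being convenient and non-degenerate.

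\begin{lemm}
\label{sard}
Let $E$ be an affine subspace of $E(\Gamma)$ and let $\sigma$ be a face of $\Gamma$. Suppose that the set $\{f_\sigma\mid f\in E\}$ is stable under the addition of constant multiples of some monomial $u$. Then for a general $f\in E$ the polynomial $f_\sigma$ has no critical point in $(\C^*)^n$.
\end{lemm}
\begin{proof}
The polynomial $f_\sigma+au$ is quasi-homogeneous, and so it vanishes at its critical points. If one of them lies in $(\C^*)^n$, then $-a$ is a critical value of $f_\sigma/u$ on $(\C^*)^n$. For a fixed $f$ this happens for finitely many $a$. The constructible set of bad polynomials has therefore positive codimension.
\end{proof}

\section{Superisolated singularities}
\label{super}

In this section we pass from the modality to families of projective hypersurfaces, following Luengo \cite{lue}. A germ $f=F+f_{d+1}+\cdots$ in $r$ variables, with $F$ homogeneous of degree $d\geq3$, is called superisolated if $X=\{F=0\}\subset\PP^{r-1}$ has isolated singularities and the form $f_{d+1}$ vanishes at none of them. We will use four known results.

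\begin{enumerate}
\item[(A)] A superisolated germ has Milnor number $(d-1)^r+\sum_{p\in X}\mu(X,p)$, see \cite{lume}.
\item[(B)] A continuous family of germs with constant finite Milnor number has constant multiplicity, see \cite{fepe}.
\item[(C)] Suppose that a small deformation of a germ $\varphi$ has critical points on one level whose Milnor numbers add up to $\mu(\varphi)$. Then there is only one such point, see \cite{gab}.
\item[(D)] Give the coordinates positive integer weights $\lambda_i\leq\delta/2$, and let $I$ be the ideal generated by the monomials of weight $\geq\delta$. Let $\varphi\in I$ be semi-quasi-homogeneous, i.e. its part of weight $\delta$ has an isolated critical point. Then $\mu(\varphi)=\prod_i(\delta/\lambda_i-1)$. In the base of a miniversal unfolding, the functions having a critical point with this Milnor number and critical value $0$ form a smooth germ. Its tangent space is the image of $I$ in $\OO/\Jac(\varphi)$, where $\Jac(\varphi)$ is the Jacobian ideal. See \cite{va82} and \cite{agv}.
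\end{enumerate}

Assume from now on that $X$ has exactly one singular point $p$. We choose an affine chart centered at $p$ and identify forms of degree $d$ with polynomials of degree $\leq d$ in this chart. Let $\varphi$ be the germ of $F$ at $p$. Let $V_F$ be the germ at $F$ of the set of forms of degree $d$ whose hypersurface has a singular point near $p$ with Milnor number $\mu(\varphi)$.

\begin{prop}
\label{modsuper}
If $f=F+f_{d+1}+\cdots$ and $f_{d+1}(p)\neq0$, then
$$
\md(f)=(d-1)^r+\mu(\varphi)+r-\binom{d+r}{r}+\dim V_F .
$$
\end{prop}
\begin{proof}
The set $\Sigma_\mu$ is locally path connected, and so by (B) its elements near $f$ lie in $\mm^d$. An element of $\mm^d$ near $f$ is superisolated, and the singular points of its tangent cone are near $p$. By (A) and (C) it belongs to $\Sigma_\mu$ if and only if its part of degree $d$ belongs to $V_F$. Therefore
$$
{\rm codim}_f\Sigma_\mu=\dim\mm^2/\mm^{d+1}-\dim V_F=\binom{d+r}{r}-r-1-\dim V_F .
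$$
Now we use (\ref{gabrielov}) and (A).
\end{proof}

\begin{lemm}
\label{sandwich}
Suppose that $\varphi$ is as in (D) with respect to some local analytic coordinates $u_i$ at $p$. Let $L$ (resp. $T$) be the vector space of forms of degree $d$ whose germ at $p$ lies in $I$ (resp. in $I+\Jac(\varphi)$). Then
$$
\dim L\leq\dim V_F\leq\dim T .
$$
The space $T/L$ embeds in $(I+\Jac(\varphi))/I$, which is spanned by the elements $u^b\frac{\partial\varphi}{\partial u_i}$ such that $u^b$ has weight $<\lambda_i$.
\end{lemm}
\begin{proof}
An element of $L$ near $F$ is semi-quasi-homogeneous with the same weights, and so it lies in $V_F$. The forms near $F$ give an unfolding of $\varphi$. It is induced by a map to the base of a miniversal unfolding, whose differential sends a form to its class in $\OO/\Jac(\varphi)$. This map takes $V_F$ into the smooth germ of (D). Hence the Zariski tangent space of $V_F$ is contained in $T$. The last statement holds because all the terms of $\frac{\partial\varphi}{\partial u_i}$ have weight $\geq\delta-\lambda_i$.
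\end{proof}

\section{Anick's theorem}
\label{forms}

Let $S=\C[x_1,x_2,x_3]$ and $s_i=\dim S_i$. Thus $s_i=\binom{i+2}{2}$ for $i\geq0$ and $s_i=0$ for $i<0$. For five forms $g=(g_1,\ldots,g_5)$ of degree $D\geq2$ without common zero in $\PP^2$ we set
$$
A_g=S/(g_1,\ldots,g_5),\qquad \ell(g)=\dim_\C A_g .
$$
The ideal contains a regular sequence of three forms of degree $D$, and so $A_g$ vanishes in degrees $>3D-3$. Let $\sigma(g)$ be the dimension of the space of all $q\in S^5$ with $\deg q_i<D$ and $\sum q_ig_i=0$.

Anick \cite{ani} proved Fr\"oberg's conjecture in three variables. In our case it says that for general $g$ the Hilbert series of $A_g$ is obtained from $(1-s^D)^5/(1-s)^3$ by deleting all the terms from the first non-positive coefficient on.

\begin{lemm}
\label{length}
Let $\kappa=\frac{15+5\sqrt5}{48}$. For general $g$ we have $\ell(g)=\kappa D^3+O(D^2)$ and
\begin{equation}
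\label{syz}
\sigma(g)=5\binom{D+2}{3}-\binom{2D+2}{3}+\ell(g)=\Big(\kappa-\frac12\Big)D^3+O(D^2).
\end{equation}
\end{lemm}
\begin{proof}
For $i<2D$ the $i$-th coefficient of the series is $s_i-5s_{i-D}$. On $D-1\leq i\leq 2D-1$ this is a concave quadratic function of $i$, positive at the left end and negative at the right end. It changes sign at $\theta D+O(1)$, where
$$
\theta^2=5(\theta-1)^2,\qquad \theta=\frac{5+\sqrt5}{4}.
$$
Summing the positive coefficients we get
$$
\ell(g)=\frac{\theta^3-5(\theta-1)^3}{6}D^3+O(D^2)=\frac{\theta^2}{6}D^3+O(D^2),
$$
and $\theta^2/6=\kappa$. The algebra $A_g$ vanishes in degrees $\geq 2D$. It is therefore the cokernel of the map $q\mapsto\sum q_ig_i$ from $S_{<D}^5$ to $S_{<2D}$, and this gives (\ref{syz}).
\end{proof}

\section{The modality of $\Gamma_{c,D}$}
\label{diagrams}

We now come to the diagrams of the Introduction. Put $\delta=d+D=2cD$. We give each variable a degree and a weight:
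$$
\begin{array}{c|ccccc}
 & w & x_i & z_i & t_i & y_i\\ \hline
\hbox{degree} & 1&1&1&D&d-D\\
\hbox{weight} & 0&1&D&2D&\delta-D
\end{array}
$$
The monomials (\ref{list}) have degree $d$ and weight $\geq\delta$, and the $(d+1)$-th powers have degree $>d$. Hence an element $f\in E(\Gamma_{c,D})$ has no terms of degree $<d$. The exponents of its part $f_d$ of degree $d$ lie in the convex hull of those of (\ref{list}), and so all the terms of $f_d$ have weight $\geq\delta$. Since $2(d-D)>d$, we can write
\begin{equation}
\label{shape}
f_d=y\cdot\big(Mt+B(w,x,z)z+g(x)\big)+G(w,x,z,t).
\end{equation}
Here $M$ is a constant $5\times5$ matrix, $B$ is a matrix of forms of degree $D-1$ and $g$ is a vector of five forms of degree $D$.

The only monomials of (\ref{list}) which contain none of $w,z,t$ are $y_ix_j^D$, $j\leq3$. It follows that $g$ depends only on $x_1,x_2,x_3$, and that every $g\in S_D^5$ occurs. A monomial of degree $d$ in $w,x,z$ which is at most linear in $z$ has weight $<\delta$. A monomial of degree $d$ of the form $t_iw^ax^b$ has weight $\delta-a$. Therefore
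\begin{equation}
\label{linear}
G\equiv\sum_{i=1}^5h_i(x)t_i\quad\hbox{modulo }(z,t)^2,
\end{equation}
where the $h_i$ are forms of degree $d-D$.

\begin{lemm}
\label{reduction}
Fix $g$ without common zero in $\PP^2$, and let the other coefficients of $f$ be general. Put
$$
\tau=-M^{-1}(Bz+g),\qquad F(w,x,z)=G(w,x,z,\tau),\qquad p=[1:0:0]\in\PP^{10}.
$$
Then:
\begin{enumerate}
\item $p$ is the only singular point of $\{F=0\}$.
\item In the chart $w=1$ the functions $x_i,\tau_i$ are local coordinates at $p$. If we give them the weights $1$ and $2D$, then $F$ is semi-quasi-homogeneous of weight $\delta$.
\item $f$ is right equivalent to the sum of ten squares and a superisolated germ $\bar f(w,x,z)$ with initial form $F$.
\end{enumerate}
\end{lemm}
\begin{proof}
We may assume that $M$ and $B(1,0,0)$ are invertible and that $h_1,\ldots,h_5$ have no common zero in $\PP^4$.

1. Let $\Pi$ be the plane $z=0,\ x_1=x_2=x_3=0$. The coefficients of $z_i^d$ and $t_ix_j^{d-D}$ in $G$ are free, and the forms $z_i^d,\ \tau_ix_j^{d-D}$ have no common zero outside $\Pi$. By Bertini's theorem $\{F=0\}$ is smooth outside $\Pi$. On $\Pi$ we have $z=\tau=0$ and $dg=0$, and so by (\ref{linear})
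$$
dF=-h(x)^{T}M^{-1}B(w,x,0)\,dz .
$$
At a point of $\Pi$ other than $p$ we have $h(x)\neq0$. The vanishing of $dF$ at this point imposes five independent linear conditions on the coefficients of the monomials $y_iz_jx_k^{D-1}$. Since $\dim\Pi=2$, for general $B$ it happens at no such point. That $p$ is singular follows from the second part.

2. The first statement follows from the invertibility of $B(1,0,0)$. We have
\begin{equation}
\label{zeta}
z=-B^{-1}(g+M\tau)
\end{equation}
near $p$, and so all the terms of $z_i$, as a series in $x,\tau$, have weight $\geq D$. Hence all the terms of $F$ have weight $\geq\delta$. In its part $\varphi_0$ of weight $\delta$ the coefficients of $\tau_i^c$ and $\tau_ix_j^{d-D}$ can be varied freely, the other ones being fixed. The critical points of $\varphi_0$ lie on $\varphi_0=0$. By Bertini's theorem none of them has $\tau\neq0$. On $\tau=0$ the equations $\frac{\partial\varphi_0}{\partial\tau_i}=0$ impose five independent conditions at each point $x\in\PP^4$, and so in general they have no solution.

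3. The Hessian of $f$ with respect to $(y,t)$ is invertible at the origin, because $M$ is invertible and $f$ has no terms $t_it_j$. Let $\bar f(w,x,z)$ be the critical value of $f$ as a function of $(y,t)$. By the splitting lemma $f$ is equivalent to $\bar f$ plus ten squares.

Multiply each variable of degree $k$ by $\epsilon^k$ and divide $f$ by $\epsilon^d$. We get a family which is holomorphic in $\epsilon$ and equals $f_d$ at $\epsilon=0$. Its critical value with respect to $(y,t)$ is $\epsilon^{-d}\bar f(\epsilon w,\epsilon x,\epsilon z)$ for $\epsilon\neq0$, and it is $F$ for $\epsilon=0$ by (\ref{shape}). Thus $\bar f=F+\bar f_{d+1}+\cdots$. Adding $aw^{d+1}$ to $f$ adds the same term to $\bar f$, and so in general $\bar f_{d+1}(p)\neq0$.
\end{proof}

The Milnor number of $f$ does not depend on $g$. The linear system $L$ of Lemma \ref{sandwich} does depend on it, because the coordinates $\tau_i$ are not linear.

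\begin{prop}
\label{key}
There is a polynomial $R_0\in\Q[c,D]$ with the following property. For $f$ as in Lemma \ref{reduction} we have
$$
\md(f)=R_0(c,D)+H(g)+\varepsilon,\qquad 0\leq\varepsilon\leq5+5\binom{2D+4}{5},
$$
where
$$
H(g)=\sum_{j=d+1}^{d+D-1}\ \sum_{i}(j-i+1)\dim(A_g)_i .
$$
\end{prop}
\begin{proof}
We apply \S \ref{super} to $\bar f$, with $r=11$ and the coordinates $x,\tau$. We have $\mu(\varphi)=(\delta-1)^5(c-1)^5$. The monomials $\tau^ax^b$ with $2D|a|+|b|<\delta$ form a basis of $\OO/I$. Their number is
$$
\nu=\sum_{k=0}^{c-1}\binom{k+4}{4}\binom{2D(c-k)+4}{5},
$$
which is a polynomial in $c$ and $D$ with rational coefficients. The space $L$ is the kernel of the natural map
$$
\pi:\C[x,z]_{\leq d}\rightarrow\OO/I .
$$

Let us calculate the cokernel of $\pi$. Each $\tau_i$ is a polynomial of degree $\leq D$ in $x,z$. A basis element $\tau^ax^b$ with $a\neq0$ is therefore a polynomial of degree at most
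$$
D|a|+|b|<\delta-D|a|\leq d ,
$$
and so it lies in the image of $\pi$. Hence the cokernel does not change if we restrict everything to the smooth germ $\tau=0$. This replaces $\OO/I$ by $\C\{x\}/(x)^\delta$.

By (\ref{zeta}) the restrictions of $z_1,\ldots,z_5$ to $\tau=0$ generate the ideal $(g)$ of $\C\{x\}$, and they have order $\geq D$. Every monomial which contains some $z_i$ restricts to an element of $(g)$. Conversely, since $\delta=D+d$, the restrictions of the monomials $z_ix^b$ with $|b|\leq d-1$ span $(g)$ modulo $(x)^\delta$. The remaining monomials span $\C[x]_{\leq d}$. We conclude that
$$
{\rm coker}\,\pi\cong\bigoplus_{j=d+1}^{\delta-1}\big(\C[x_1,\ldots,x_5]/(g)\big)_j .
$$
We have $\C[x_1,\ldots,x_5]/(g)=A_g[x_4,x_5]$, and $A_g$ vanishes in degrees $>d$. The cokernel has therefore dimension $H(g)$, and
$$
\dim L=\binom{d+10}{10}-\nu+H(g).
$$

There are $5+5\binom{2D+4}{5}$ generators in the last statement of Lemma \ref{sandwich}, namely the $\frac{\partial\varphi}{\partial x_i}$ and the $x^b\frac{\partial\varphi}{\partial\tau_i}$ with $|b|<2D$. So $\varepsilon=\dim V_F-\dim L$ satisfies the stated bounds. Proposition \ref{modsuper} now gives the formula, with
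$$
R_0=(d-1)^{11}+(\delta-1)^5(c-1)^5+11-\binom{d+10}{11}-\nu .
$$
\end{proof}

Since $A_g$ vanishes in degrees $>3D-3$ and $\ell(g)\leq D^3$, the proposition implies
\begin{equation}
\label{short}
\md(f)=R_0(c,D)+(D-1)\,d\,\ell(g)+O(D^5),
\end{equation}
where the implied constant is independent of $c$, $D$ and $f$.

\bigskip
\noindent
{\it Proof of Theorem \ref{main}:}
We put $c=D$, so that $d=2D^2-D$, and we take $g$ and the other coefficients general. By (\ref{short}) and Lemma \ref{length},
$$
\md(\Gamma_{D,D})=R_0(D,D)+2\kappa D^6+O(D^5).
$$
We have $2\kappa=\frac58+\frac{5\sqrt5}{24}$, and so we can take $R(D)=R_0(D,D)+\frac58D^6$.
\qed

\bigskip
\noindent
{\it Proof of Corollary \ref{noformula}:}
For large $D$ the polytope $P_i(D)$ has a triangulation of constant combinatorial type, and so its volume is an element of $\Q(D)$. By a theorem of S. Chen, N. Li and S. Sam \cite{cls}, the number of lattice points of a polytope whose vertices have coordinates in $\Q(D)$ is a quasi-polynomial in $D$ for large $D$. Its coefficients are rational because its values are integers.

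Suppose that the equality holds for infinitely many $D$. Passing to a residue class, we find an element of $\Q(D)$ which is equal to $\md(\Gamma_{D,D})-R(D)$ for infinitely many $D$. By Theorem \ref{main} the leading term of its expansion at infinity is $\frac{5\sqrt5}{24}D^6$. This is impossible, since that expansion has rational coefficients.
\qed

\bigskip
\noindent
{\it Proof of Theorem \ref{jump}, part 2:}
For $0\leq a\leq\lfloor D/2\rfloor$ let $g_1,\ldots,g_5$ be general linear combinations of
$$
x_1^D,\quad x_2^D,\quad x_3^D,\quad x_1^ax_2^{D-a},
$$
and let the other coefficients of $f$ be general. The Newton diagram of $f$ is $\Gamma_{c,D}$.

Let us check that $f$ is non-degenerate. Lemma \ref{sard} applies to every face except those whose vertices are all of the form $y_ix_j^D$. For such a face, $f_\sigma$ is obtained from $\sum y_ig_i(x)$ by setting some of the variables equal to zero. A critical point of $f_\sigma$ in the torus gives a non-zero point of a coordinate subspace of $\C^3$ at which the restrictions of some of the $g_i$ vanish and have linearly dependent differentials. The $g_i$ are general members of a linear system without base points, and so by Bertini's theorem there is no such point.

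The numbers $\ell(g)=D(D^2-a(D-a))$ are distinct. For fixed $D$ and large $c$, the formula (\ref{short}) shows that the corresponding modalities are distinct too.
\qed

\section{Examples in nine variables}
\label{examples}

In this section we prove the first part of Theorem \ref{jump}. By adding squares it is enough to treat $n=9$. We do without the variables $y$ and $t$, and in exchange we need a finer estimate of $\dim V_F$.

Let $J\geq1$, $D=4J$ and $d=D+1$. The variables are now $w$, $x=(x_1,x_2,x_3)$ and $z=(z_1,\ldots,z_5)$. They all have degree one, and their weights are $0$, $1$ and $D$ respectively. We put $\delta=2D$ and $p=[1:0:0]$. Let $L$ be the space of forms of degree $d$ all of whose terms have weight $\geq\delta$. In the chart $w=1$ an element of $L$ has the form
$$
F=z\cdot g(x)+Q(z)+\hbox{terms in }(z)^2\hbox{ of weight }>\delta ,
$$
where $g\in S_D^5$ and $Q$ is a quadratic form. The vertices of the Newton polytope of a general $F\in L$ are $z_ix_j^D$, $z_i^2w^{d-2}$ and $z_i^d$. Let $\Gamma$ be the diagram spanned by them and by the $(d+1)$-th powers of the variables.

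Put $e=(1,1,1,1,1)$ and expand
$$
F(x,se)=s\sum_{i=1}^5g_i(x)+s^2a_2(x)+s^3a_3(x)+\cdots .
$$
We define $L_0\subset L$ by the linear conditions
$$
\sum_{i=1}^5 g_i=0,\qquad a_2\in(x)^{2J}.
$$
Their number is $\binom{4J+2}{2}+\binom{2J+2}{3}$. The only one which involves $Q$ is $Q(e)=0$.

\begin{lemm}
\label{nine}
Let $F$ be general in $L$ or general in $L_0$, and let $f_{d+1}$ be a general form of degree $d+1$. Then $f=F+f_{d+1}$ is superisolated and non-degenerate with diagram $\Gamma$. The point $p$ is the only singular point of $\{F=0\}$, and there $F$ is semi-quasi-homogeneous of weight $\delta$.
\end{lemm}
\begin{proof}
These are open conditions on $(F,f_{d+1})$ with $F\in L$, and so it is enough to consider $L_0$. The coefficients at the vertices of $\Gamma$ are non-zero and $Q$ is non-degenerate. Four of the $g_i$ are general, so that the $g_i$ have no common zero in $\PP^2$. The coefficients of the $z_i^d$ are free, and Bertini's theorem shows that $\{F=0\}$ is smooth outside $z=0$. On $z=0$ we have $\partial_zF=g$, and so the only singular point is $p$.

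Let $Q^*$ be the dual quadratic form. Completing the square turns $Q(z)+z\cdot g$ into $Q(z)-\frac14Q^*(g)$. Since $Q(e)=0$, the restriction of $Q^*$ to the annihilator of $e$ has rank $3$. Hence $Q^*(g)$ is a sum of the squares of three general forms of degree $D$. It has an isolated critical point, and so do its restrictions to the coordinate subspaces, because this is true for $x_1^{2D}+x_2^{2D}+x_3^{2D}$. In particular $F$ is semi-quasi-homogeneous at $p$.

It remains to check the faces of $\Gamma$. Lemma \ref{sard} applies to a face which contains some $z_i^d$ or a monomial of degree $d+1$. For any other face, $f_\sigma$ is obtained from one of
$$
w^{d-2}Q(z),\qquad z\cdot g(x),\qquad w^{d-2}Q(z)+z\cdot g(x)
$$
by setting some of the $x_j$ and $z_i$ equal to zero. If some $z_i$ is set equal to zero, then the coefficients of $f_\sigma$ are unconstrained and Lemma \ref{sard} applies again. Suppose that all the $z_i$ remain. The first polynomial has no critical point in the torus because $Q$ is non-degenerate. The second has none because the $g_i$ have no common zero. A critical point of the third would give a non-zero critical point of a restriction of $Q^*(g)$.
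\end{proof}

\begin{lemm}
\label{upper}
For general $F\in L$ we have $\dim V_F\leq\dim L+23+\sigma(g)$.
\end{lemm}
\begin{proof}
We use Lemma \ref{sandwich}. Modulo $I$, an element $F'\in T$ can be written as
$$
F'\equiv b\cdot\partial_xF+q(x)\cdot\partial_zF,\qquad b\in\C^3,\quad q\in S_{<D}^5 .
$$
Putting $z=0$ we get $F'(x,0)\equiv q\cdot g$ modulo $(x)^{2D}$. Since $F'$ has degree $\leq D+1$, every homogeneous part of $q$ of degree $\geq2$ is a syzygy of $g$. The vector $b$ and the parts of $q$ of degree $\leq1$ depend on $3+20$ parameters. Hence $\dim T/L\leq23+\sigma(g)$.
\end{proof}

\begin{lemm}
\label{lower}
For general $F_0\in L_0$ we have
$$
\dim V_{F_0}\geq\dim L_0+\binom{4J+2}{3}-\binom{3J+2}{3}.
$$
\end{lemm}
\begin{proof}
Let $U=S_{3J}\oplus\cdots\oplus S_{4J-1}$. Its dimension is the difference of the two binomial coefficients. For $F\in L_0$ and $u\in U$ let $b_i(x)$ be the sum of the terms of degree $<D$ of $\frac{\partial F}{\partial z_i}(x,ue)$, and put
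$$
F_u=F-\sum_{i=1}^5b_i(x)z_i .
$$
This is a polynomial of degree $\leq d$, and it is equal to $F$ for $u=0$. We have
$$
\sum_i\frac{\partial F}{\partial z_i}(x,ue)=2ua_2+3u^2a_3+\cdots\in(x)^{5J},
$$
and so $\sum b_i=0$. It follows that
$$
F_u(x,ue)=u^2a_2+u^3a_3+\cdots\in(x)^{2D},\qquad \frac{\partial F_u}{\partial z_i}(x,ue)\in(x)^D .
$$
This means that $F_u(x,z+ue)\in I$. For $(F,u)$ near $(F_0,0)$ its part of weight $\delta$ is near that of $F_0$. Therefore $F_u\in V_{F_0}$.

We claim that $(F,u)\mapsto F_u$ is an immersion at $(F_0,0)$. Its differential is the inclusion on $L_0$. The image of a non-zero $u\in U$ has as its part of lowest weight the polynomial $-u_0\sum_i\frac{\partial Q}{\partial z_i}$, where $u_0$ is the initial form of $u$. This is non-zero because $Q$ is non-degenerate, and it has weight $<\delta$. So the image of $u$ does not lie in $L$, which proves the claim and the lemma.
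\end{proof}

\noindent
{\it Proof of Theorem \ref{jump}, part 1:}
Let $f$ and $f_0$ be as in Lemma \ref{nine}, with initial forms general in $L$ and in $L_0$ respectively. In both cases $\mu(\varphi)=(2D-1)^3$. By Proposition \ref{modsuper} and Lemmas \ref{upper} and \ref{lower}, the difference $\md(f_0)-\md(f)$ is at least
\begin{equation}
\label{gap}
\binom{4J+2}{3}-\binom{3J+2}{3}-\binom{2J+2}{3}-\binom{4J+2}{2}-23-\sigma(g),
\end{equation}
where $g$ is general. By Lemma \ref{length} this is
$$
\Big(\frac{29}{384}+\frac12-\kappa\Big)D^3+O(D^2)=\frac{101-40\sqrt5}{384}\,D^3+O(D^2).
$$
Since $101>40\sqrt5$, it tends to infinity with $D$.
\qed

\begin{exam}\rm
\label{forty}
($J=10$) Here $D=40$ and $d=41$. The number $s_i-5s_{i-40}$ is positive for $i\leq70$ and negative for $i=71$. Hence for general $g$
$$
\ell(g)=\binom{73}{3}-5\binom{33}{3}=34916,\qquad \sigma(g)=57400-88560+34916=3756 .
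$$
The bound (\ref{gap}) is $11480-4960-1540-861-23-3756=340$. The functions $f$ and $f_0$ have the same diagram and the same Milnor number $40^9+79^3$, and
$$
\md(f_0)\geq\md(f)+340 .
$$
\end{exam}

\begin{rem}\rm
General functions with diagram $\Gamma$ exist arbitrarily near $f_0$, and they have the same Milnor number. For $J=10$ and for all large $J$, the $\mu$-constant stratum of the non-degenerate function $f_0$ has therefore irreducible components of different dimensions. The general non-degenerate deformations of $f_0$ with the same diagram do not lie on a component of the largest dimension.
\end{rem}

\end{document}
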